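\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{frontmatter}
\title{One convex combination -- A short proof of the sharp commutator bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the theorem of Wenzel and Audenaert on the best constant in the Schatten norm inequality
\[
\|XY-YX\|_p\le C_{p,q,r}\|X\|_q\|Y\|_r .
\]
The four formulas for the dimension-free constant all come from one convex combination. The B\"ottcher--Wenzel inequality is proved along the way, by a rotation. The exceptional constants $C_{1,\infty,\infty}$ and $C_{\infty,1,1}$ also receive short proofs.
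\end{abstract}
\begin{keyword}
Commutator \sep Schatten norm \sep Alternating form \sep Convexity
\MSC 15A45
\end{keyword}
\end{frontmatter}

\section{Introduction}

Fix $d\ge2$ and $p,q,r\in[1,\infty]$. Our subject is the least number $C_{p,q,r}$ for which
\begin{equation}\label{eqMain}
\|XY-YX\|_p\le C_{p,q,r}\|X\|_q\|Y\|_r
\end{equation}
holds for all complex $d\times d$ matrices. The Schatten norm $\|X\|_p$ is the $\ell_p$ norm of the singular values $\sigma_1\ge\dots\ge\sigma_d$ of $X$.

The value $C_{2,2,2}=\sqrt2$ is the B\"ottcher--Wenzel inequality \cite{BW}. Wenzel \cite{W} settled the case $p=q=r$, and Audenaert \cite{Aud} settled $p=q=2$ and conjectured a formula for $C_{p,p,r}$. Wenzel and Audenaert \cite{WA} then proved that formula and found $C_{p,q,r}$ outside two exceptional regions, in each of which they computed one corner value. Their proof quotes the B\"ottcher--Wenzel inequality and two versions of the Riesz--Thorin theorem. It advances through the parameter space region by region, each step supplying base points for later ones.

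We prove their main theorem and both corner values from scratch. The idea is to work throughout with the alternating form $\tr((XY-YX)Z)$. Alternation reduces the Frobenius case to an entrywise Cauchy--Schwarz inequality. It also puts the three norm indices on an equal footing, after which the dimension-free range needs no subdivision.

\subsection{Notation}

We write $[X,Y]=XY-YX$ and $1/\infty=0$, $1/0=\infty$, and let $p'$ be the index conjugate to $p$. Besides the singular value decomposition, we use these standard facts \cite[Chapter IV]{Bh}: $\|A\|_p$ is nonincreasing in $p$, and
\[
\|A\|_p=\max_{\|Z\|_{p'}\le1}|\tr AZ|,\qquad
|\tr XYZ|\le\|X\|_1\|Y\|_\infty\|Z\|_\infty .
\]

\subsection{A symmetric picture}

Put
\[
\omega(X,Y,Z)=\tr([X,Y]Z)=\tr XYZ-\tr YXZ .
\]
This trilinear form changes sign when any two arguments are exchanged, by cyclicity of the trace. For $a=(a_1,a_2,a_3)$ in the cube $[0,1]^3$ define
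\[
K(a)=\max\bigl\{|\omega(X_1,X_2,X_3)| : \|X_j\|_{1/a_j}\le1,\ j=1,2,3\bigr\}.
\]
By duality,
\begin{equation}\label{eqDict}
C_{p,q,r}=K(a)\qquad\text{for}\qquad a=\Bigl(\frac1q,\ \frac1r,\ 1-\frac1p\Bigr).
\end{equation}
The function $K$ is positive and symmetric in its coordinates. It is nonincreasing in each of them, because the unit balls shrink as $a_j$ grows.

We name the centre $m=(\frac12,\frac12,\frac12)$, the corner $o=(0,0,0)$, and its three neighbours $e_1=(1,0,0)$, $e_2=(0,1,0)$, $e_3=(0,0,1)$. Estimating the two traces in $\omega$ separately gives
\begin{equation}\label{eqTriv}
K(e_j)\le2,\qquad K(o)\le2d .
\end{equation}

\subsection{The interpolation we need}

Our only analytic tool is Hadamard's three lines theorem \cite[Theorem 12.8]{Ru}. It says that if an entire function $F$ is bounded on the strip $0\le\re z\le1$, with $|F|\le M_0$ on $\re z=0$ and $|F|\le M_1$ on $\re z=1$, then $|F(\theta)|\le M_0^{1-\theta}M_1^\theta$ for $0<\theta<1$. The following consequence is Thorin's classical argument \cite{Th}, which is short for matrices.

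\begin{lemma}\label{lemConv}
The function $\log K$ is convex on $[0,1]^3$.
\end{lemma}

\begin{proof}
Let $a=(1-\theta)b+\theta c$ with $b,c\in[0,1]^3$ and $0<\theta<1$. By density and homogeneity, it suffices to bound $\omega(X_1,X_2,X_3)$ for invertible $X_j$ with $\|X_j\|_{1/a_j}=1$. If $a_j=0$, then $b_j=c_j=0$, and we set $X_j(z)=X_j$. Otherwise write $X_j=U_jD_j^{a_j}V_j$, with $U_j,V_j$ unitary and $D_j$ positive diagonal of trace one, and set
\[
X_j(z)=U_jD_j^{(1-z)b_j+zc_j}V_j .
\]
In both cases $X_j(\theta)=X_j$. Moreover, $\|X_j(z)\|_{1/b_j}=1$ on $\re z=0$, and $\|X_j(z)\|_{1/c_j}=1$ on $\re z=1$. The function $F(z)=\omega(X_1(z),X_2(z),X_3(z))$ is a finite linear combination of exponentials $e^{\lambda z}$ with $\lambda$ real, so it is entire and bounded on the strip. Hence $|F(\theta)|\le K(b)^{1-\theta}K(c)^\theta$.
\end{proof}

\subsection{Overview}

Section~\ref{sec2} proves the main theorem, which is Theorem~3 of \cite{WA} and contains their Theorem~2. Section~\ref{sec3} proves the corner values, their Theorem~5, and is not needed for Section~\ref{sec2}. The sources of the ideas are named next to the proofs.

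\section{The theorem and its proof}\label{sec2}

\begin{theorem}[Wenzel--Audenaert]\label{thmMain}\hfill
\begin{enumerate}
\item[a)] If $\frac1p\le\frac1q+\frac1r$, and the inequalities $p>2$, $q<2$, $r<2$ do not all hold, then
\[
C_{p,q,r}=\max\bigl\{2^{1/p},\ 2^{1-1/q},\ 2^{1-1/r},\ 2^{1+1/p-1/q-1/r}\bigr\}.
\]
\item[b)] If $\frac1p\ge\frac1q+\frac1r$, then $C_{p,q,r}\le2d^{1/p-1/q-1/r}$, with equality for even $d$.
\end{enumerate}
\end{theorem}

Taking $q=p$ in a) gives Audenaert's formula $C_{p,p,r}=2^{\max\{1/p,\,1-1/p,\,1-1/r\}}$.

\subsection{The claim in one parameter, and two examples}\label{sec2.1}

With $a$ as in \eqref{eqDict}, let
\begin{equation}\label{eqT}
t=\min\{a_1,\ a_2,\ a_3,\ a_1+a_2+a_3-1\}.
\end{equation}
Then $t<0$ exactly when $\frac1p>\frac1q+\frac1r$. Also $t>\frac12$ exactly when all $a_j>\frac12$, that is, when $p>2$, $q<2$ and $r<2$. So part a) says
\[
K(a)=2^{1-t}\qquad\text{whenever}\quad 0\le t\le\tfrac12 .
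\]
The four regions displayed in \cite{WA} record which entry of \eqref{eqT} is smallest. In part b) the last entry is smallest, and the claimed bound is $2d^{-t}$.

The lower bounds come from the examples of \cite{Aud,WA}. Take
\[
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
H=[E,E^*]=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
padded with zeros when $d>2$. Since $\omega(E,E^*,H)=2$, we have $K(a)\ge2^{1-a_3}$, and by symmetry $K(a)\ge2^{1-a_j}$ for each $j$. The $2\times2$ matrices $E+E^*$, $E-E^*$, $H$ are unitary and give $|\omega|=4$. Thus $K(a)\ge2^{2-a_1-a_2-a_3}$, and altogether
\[
K(a)\ge2^{1-t}.
\]
For even $d$, direct sums of $d/2$ copies of the unitary triple give $K(a)\ge2d^{1-a_1-a_2-a_3}$. Only the upper bounds remain.

\subsection{A rotation settles the centre}

\begin{lemma}[B\"ottcher--Wenzel]\label{lemBW}
$K(m)\le\sqrt2$.
\end{lemma}

\begin{proof}
Let $X,Y,Z$ have Frobenius norm at most one, and let $X=U\Sigma V^*$ be a singular value decomposition. Choose $\alpha,\beta\in\C$ with $|\alpha|^2+|\beta|^2=1$ such that the $(1,1)$ entry of $V^*(\alpha Y+\beta Z)V$ vanishes. This is one linear equation in two unknowns. Put
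\[
Y'=\alpha Y+\beta Z,\qquad Z'=-\bar\beta Y+\bar\alpha Z .
\]
This substitution has determinant one, so $\omega(X,Y',Z')=\omega(X,Y,Z)$ by alternation. It is unitary, so $\|Y'\|_2^2+\|Z'\|_2^2\le2$, and hence $\|Y'\|_2\|Z'\|_2\le1$.

With $A=V^*Y'V$ and $B=U^*Y'U$ we have $U^*[X,Y']V=\Sigma A-B\Sigma$. Every entry of this matrix satisfies
\[
|\sigma_jA_{jk}-\sigma_kB_{jk}|^2\le|A_{jk}|^2+|B_{jk}|^2 .
\]
For $(j,k)\ne(1,1)$ this is Cauchy--Schwarz, since $\sigma_j^2+\sigma_k^2\le\sigma_1^2+\sigma_2^2\le1$. For $(j,k)=(1,1)$ it holds because $A_{11}=0$ and $\sigma_1\le1$. Summing gives $\|[X,Y']\|_2^2\le2\|Y'\|_2^2$. Therefore
\[
|\omega(X,Y,Z)|\le\|[X,Y']\|_2\|Z'\|_2\le\sqrt2\,\|Y'\|_2\|Z'\|_2\le\sqrt2 .\qedhere
\]
\end{proof}

The closest earlier proof is Lu's \cite{Lu}. He passes to the same matrix $\Sigma A-B\Sigma$ and likewise removes one bad direction by a linear combination. To do so, he takes a maximiser, uses the multiplicity of the top eigenvalue of $Y\mapsto[X^T,[X,Y]]$, and diagonalises an auxiliary operator. The rotation and the entrywise estimate replace these three steps. The alternating form is also the starting point of Fox's extension of the inequality to simple Lie algebras \cite{Fox}, which proceeds through a Hessian analysis.

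\subsection{All regions at once}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
a) Let $0\le t\le\frac12$. By \eqref{eqT}, the numbers $a_j-t$ are nonnegative and have sum at least $1-2t\ge0$. Choose $0\le\lambda_j\le a_j-t$ with $\lambda_1+\lambda_2+\lambda_3=1-2t$. Then, coordinatewise,
\begin{equation}\label{eqComb}
a\ \ge\ 2t\,m+\lambda_1e_1+\lambda_2e_2+\lambda_3e_3 ,
\end{equation}
and the right-hand side is a convex combination. Since $K$ is nonincreasing, Lemmas~\ref{lemConv} and~\ref{lemBW} and the bound \eqref{eqTriv} give
\[
K(a)\le(\sqrt2)^{2t}\,2^{1-2t}=2^{1-t}.
\]

b) Here $t=a_1+a_2+a_3-1\le0$, so $a=(-t)\,o+a_1e_1+a_2e_2+a_3e_3$ is a convex combination. Thus
\begin{equation}\label{eqLow}
K(a)\le K(o)^{-t}\,2^{1+t}\le2d^{-t}.
\end{equation}
The examples of Section~\ref{sec2.1} give the asserted equalities.
\end{proof}

As noted in \cite{WA}, part a) extends to operators on a separable Hilbert space. Indeed, take finite rank projections $P_n$ increasing to the identity and apply a) to $P_nXP_n$ and $P_nYP_n$. Their commutators converge strongly to $[X,Y]$, and Schatten norms are lower semicontinuous under strong convergence.

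\section{The two far corners}\label{sec3}

The points $o$ and $(1,1,1)$ correspond to $C_{1,\infty,\infty}$ and $C_{\infty,1,1}$.

\begin{theorem}[Wenzel--Audenaert]\label{thmCorner}\hfill
\begin{enumerate}
\item[a)] $C_{1,\infty,\infty}$ equals $2d$ for even $d$, and $2d\cos\frac{\pi}{2d}=d\sqrt{2+2\cos(\pi/d)}$ for odd $d$.
\item[b)] $C_{\infty,1,1}=\sqrt{27}/4$.
\end{enumerate}
\end{theorem}

Both proofs begin as in \cite{WA}. By the singular value decomposition, the unit ball of $\|\cdot\|_\infty$ is the convex hull of the unitaries, and that of $\|\cdot\|_1$ is the convex hull of the matrices $uv^*$ with unit vectors $u,v$. As $|\omega|$ is convex in each argument, only these matrices need be considered.

\subsection{A determinant}

\begin{proof}[Proof of a)]
For unitary $X,Y$ we have $\|[X,Y]\|_1=\|W-I\|_1$, where $W=XYX^*Y^*$ is unitary with determinant one. Its eigenvalues are therefore $e^{2i\phi_j}$ with $0\le\phi_j<\pi$ and $\sum_j\phi_j=k\pi$ for some integer $0\le k<d$. By concavity of the sine,
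\[
\|W-I\|_1=2\sum_j\sin\phi_j\le2d\sin\frac{k\pi}{d}\le2d\sin\frac{\lfloor d/2\rfloor\pi}{d},
\]
which is the stated value. For equality let $\zeta=e^{2\pi i\lfloor d/2\rfloor/d}$, let $X=\diag(\zeta,\zeta^2,\dots,\zeta^d)$, and let $Y$ shift each standard basis vector cyclically to the next. Then $XY=\zeta YX$, so $W=\zeta I$.
\end{proof}

The concavity step and the extremal pair appear in \cite{WA}. The determinant takes the place of their reduction to polygons through Birkhoff's theorem, and of the comparison between cycle types.

\subsection{A cyclic shift}

\begin{proof}[Proof of b)]
Let $X_j=u_jv_j^*$ with unit vectors $u_j,v_j$. Put $u=u_1\otimes u_2\otimes u_3$ and $v=v_1\otimes v_2\otimes v_3$, and let $S$ be the unitary operator $x\otimes y\otimes z\mapsto y\otimes z\otimes x$. Then
\begin{equation}\label{eqShift}
\omega(X_1,X_2,X_3)
=(v_1^*u_2)(v_2^*u_3)(v_3^*u_1)-(v_1^*u_3)(v_2^*u_1)(v_3^*u_2)
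=v^*(S-S^*)u .
\end{equation}
Since $S^3=I$, the operator $P=I-\frac13(I+S+S^*)$ is the orthogonal projection onto the sum of the eigenspaces of $S$ for $e^{\pm2\pi i/3}$. The normal operator $S-S^*$ has eigenvalues $\pm i\sqrt3$ on this space and vanishes on its orthogonal complement. Hence
\[
|\omega(X_1,X_2,X_3)|\le\sqrt3\,\|Pu\|_2\|Pv\|_2 .
\]
Now $\|Pu\|_2^2=\frac23(1-\re\Delta)$, where $\Delta=u^*Su=(u_1^*u_2)(u_2^*u_3)(u_3^*u_1)$. The Gram determinant of $u_1,u_2,u_3$ is nonnegative, so the arithmetic--geometric mean inequality gives
\[
0\le1-|u_1^*u_2|^2-|u_2^*u_3|^2-|u_3^*u_1|^2+2\re\Delta\le1-3|\Delta|^{2/3}+2\re\Delta .
\]
The last expression would be negative if $\re\Delta<-\frac18$. Thus $\re\Delta\ge-\frac18$ and $\|Pu\|_2^2\le\frac34$. The same holds for $v$, and so $|\omega|\le3\sqrt3/4=\sqrt{27}/4$.

For equality take $u_j=(\cos\phi_j,\sin\phi_j)^T$ and $v_j=(-\sin\phi_j,\cos\phi_j)^T$ with $\phi_j=2\pi j/3$, padded with zeros. Then $v_j^*u_k=\sin(\phi_k-\phi_j)$, and \eqref{eqShift} equals $2(\sqrt3/2)^3=\sqrt{27}/4$.
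\end{proof}

The number $\Delta$ is known as a Bargmann invariant, and the Gram determinant bound on it is known \cite{FWNG}. Through \eqref{eqShift} it replaces the optimisation over six angles in \cite{WA}. No reduction to real vectors is needed.

\subsection{Back into the cube}

The corner values give bounds in the two exceptional regions. For $q=r=\infty$ and $q=r=1$, respectively, these are the two interpolation bounds of \cite[Section 4.3]{WA}.

\begin{corollary}
If $t<0$ and $d$ is odd, then $C_{p,q,r}\le2\bigl(d\cos\frac{\pi}{2d}\bigr)^{-t}<2d^{-t}$. If $t>\frac12$, then $C_{p,q,r}\le2^{1-t}(\sqrt{27}/4)^{2t-1}<\sqrt2$.
\end{corollary}

\begin{proof}
For the first claim, insert Theorem~\ref{thmCorner}~a) into \eqref{eqLow}. For the second, apply Lemmas~\ref{lemConv} and~\ref{lemBW} and Theorem~\ref{thmCorner}~b) to $a\ge(t,t,t)=(2-2t)\,m+(2t-1)(1,1,1)$.
\end{proof}

\section{Conclusions}

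The dimension-free bound rests on the trivial estimate at three corners, one rotation at the centre, and the convex combination \eqref{eqComb}. Complex interpolation remains, as in \cite{W,WA}, and it was already remarked in \cite{WA} that a multilinear version could merge some of the steps for $q=p$. In the coordinates \eqref{eqDict}, with the parameter $t$, one convex combination covers all of Theorem~\ref{thmMain}~a) and a second covers b).

We have not treated the classification of maximal pairs in \cite[Section 5]{WA}, nor the exact constants inside the two exceptional regions, which \cite{WA} leaves open. Those regions were studied further by Cheng and Lei \cite{CL}. We have not compared Section~\ref{sec3} with that paper and claim no priority over it.

\begin{thebibliography}{99}

\bibitem{Aud} K.M.R. Audenaert, Variance bounds, with an application to norm bounds for commutators, Linear Algebra Appl. 432 (2010) 1126--1143.

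\bibitem{Bh} R. Bhatia, Matrix Analysis, Springer, New York, 1997.

\bibitem{BW} A. B\"ottcher, D. Wenzel, The Frobenius norm and the commutator, Linear Algebra Appl. 429 (2008) 1864--1885.

\bibitem{CL} C.-M. Cheng, C. Lei, On Schatten $p$-norms of commutators, Linear Algebra Appl. 484 (2015) 409--434.

\bibitem{FWNG} C. Fernandes, R. Wagner, L. Novo, E.F. Galv\~ao, Unitary-invariant witnesses of quantum imaginarity, arXiv:2403.15066 (2024).

\bibitem{Fox} D.J.F. Fox, Sharp commutator bounds on complex simple Lie algebras: the B\"ottcher--Wenzel inequality and the comass of the Cartan $3$-form, arXiv:2610.11800 (2026).

\bibitem{Lu} Z. Lu, Remarks on the B\"ottcher--Wenzel inequality, Linear Algebra Appl. 436 (2012) 2531--2535; arXiv:1106.1827.

\bibitem{Ru} W. Rudin, Real and Complex Analysis, third ed., McGraw-Hill, New York, 1987.

\bibitem{Th} G.O. Thorin, Convexity theorems generalizing those of M. Riesz and Hadamard with some applications, Comm. Sem. Math. Univ. Lund 9 (1948) 1--58.

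\bibitem{W} D. Wenzel, Dominating the commutator, in: Topics in Operator Theory, Vol. 1, Oper. Theory Adv. Appl. 202, Birkh\"auser, Basel, 2010, 579--600.

\bibitem{WA} D. Wenzel, K.M.R. Audenaert, Impressions of convexity: an illustration for commutator bounds, Linear Algebra Appl. 433 (2010) 1726--1759. Theorem and section numbers refer to arXiv:1004.2700.

\end{thebibliography}
\end{document}
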